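\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Resilient Information Aggregation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several senders observe a state and report it to a mediator, who advises a receiver on a binary action. Arieli, Geffner and Tennenholtz showed that the outcomes a mediator can sustain against coalitions of up to $k$ senders are described by the receiver's obedience constraints and a polynomial-time computable list of comparisons between pairs of states. We give a short proof of their theorem. Two states are compared when a coalition that wants one action in the first state and a coalition that wants the other action in the second together contain every sender. The mediator is given by a single maximum. One argument covers both resilience and strong resilience, and the comparisons have a closed form.
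\end{abstract}

\section{Introduction}

A platform that turns expert reports into advice for a user has to allow for experts who care about the user's decision and who may coordinate their reports. Arieli, Geffner and Tennenholtz~\cite{AGT} model this as a cheap talk game with $n$ informed senders, a mediator, and an uninformed receiver with two actions. They ask which maps from states to distributions over actions can be implemented when up to $k$ senders may collude. There can be exponentially many coalitions and report profiles. Their main theorem says that, with $m$ states, the senders' incentives nevertheless reduce to $O(m^2)$ efficiently computable inequalities, each comparing the probability of an action in two states.

The original proof defines a relation on report profiles and passes to the order that its chains induce on states. It builds the mediator by a three-case rule that averages a minimum and a maximum. It then shows that short chains generate the order, and searches for short chains with a four-step algorithm. Strong resilience is treated by a modified relation, with the argument given in outline.

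Our proof rests on one rule. The mediator lists the states from which the reports could have been produced by a coalition that wants action $1$. It then recommends action $0$ with the largest probability prescribed in any listed state. A coalition that wants action $1$ gains nothing, since the true state remains on the list. A coalition that wants action $0$ can gain only by putting a false state on the list. But every sender who stays honest contradicts that state, so two opposed coalitions must together contain all the senders. In that case the two states have to be ordered under \emph{any} mediator. This gives the theorem with no chains, no induced order and no search, and for both notions of resilience at once.

\subsection{Related Work}

Theorems~\ref{thm:char} and~\ref{thm:construct} below are Theorems 1 and 2 of~\cite{AGT}, and we know of no other published proof. The same authors had earlier settled the case of two senders and individual deviations~\cite{AGT2}, also with a mediator that takes midpoints. The necessity argument, which examines a profile split between two states, comes from these two papers. Our Lemmas~\ref{lem:receiver} and~\ref{lem:senders} are versions of the elementary Lemmas 1 and 2 of~\cite{AGT}, and Lemma~\ref{lem:count}(i) condenses their search algorithm into a formula. We prove all of these here. What we add is the one-sided mediator, its verification by a covering argument, and the uniform treatment of the two notions. The last also supplies a case that the original test for strong resilience misses (Section~\ref{sec:remarks}).

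The ingredients have familiar relatives. Whether two corruptible sets can cover all players is the criterion of Hirt and Maurer~\cite{HM} for general adversaries in multiparty computation. Finding an outcome that deters both possible liars after a disagreement is central to two-agent Nash implementation; see Moore and Repullo~\cite{MR} and Dutta and Sen~\cite{DS}. Extending a function by the supremum of its forced lower bounds is a standard device, as in McShane~\cite{McS}. The notions of resilience are due to Abraham, Dolev, Gonen and Halpern~\cite{ADGH}. No result from these works is used in the proofs.

\section{Model}

An \emph{information aggregation game} $\Gamma=(S,A,\Omega,p,u)$ has senders $S=\{1,\dots,n\}$, a receiver $r$, actions $A=\{0,1\}$, a set $\Omega$ of $m$ states, and a prior $p$. Player $i\in S\cup\{r\}$ obtains $u(i,\omega,a)$ if action $a$ is taken in state $\omega$. The state is drawn from $p$ and shown to every sender. Each sender then passes a message to a mediator, the mediator recommends an action, and the receiver acts. Messages come from any fixed set containing $\Omega$. We write $\vec y=(y_1,\dots,y_n)$ for a message profile and $\vec\omega$ for $(\omega,\dots,\omega)$.

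\subsection{Game mechanisms}

An \emph{outcome} $o$ assigns to each state a distribution over $A$, and $o^*(\omega)$ is the probability that it gives to action $0$. Let $E_r(o)$ be the receiver's expected utility under $o$, and let $U_a$ be her expected utility from always playing $a$.

In an \emph{honest mechanism} the senders report the state and the receiver follows the recommendation. Such a mechanism is specified by a function $f$, where $f(\vec y)\in[0,1]$ is the probability of recommending $0$ on messages $\vec y$. It \emph{implements} $o$ if $f(\vec\omega)=o^*(\omega)$ for all $\omega$.

\subsection{Resilient equilibria}

Fix $1\le k\le n$. A \emph{deviation} of a coalition $K\subseteq S$ at state $\omega$ is a choice, possibly random, of a message profile that equals $\omega$ outside $K$.

\begin{definition}\label{def:resilient}
An honest mechanism is \emph{$k$-resilient truthful} (resp., \emph{strong $k$-resilient truthful}) if
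\begin{itemize}
\item[(a)] the receiver cannot gain by departing from the recommendations, and
\item[(b)] at no state does a nonempty coalition of at most $k$ senders have a deviation that strictly benefits all of its members (resp., at least one of its members).
\end{itemize}
We call a deviation of the kind excluded in (b) \emph{profitable}.
\end{definition}

The senders know the state, and their gains are measured given the state. This is how the definition is applied in~\cite[Lemma 2]{AGT}; we return to the point in Section~\ref{sec:remarks}. The receiver's condition depends only on the outcome.

\begin{lemma}\label{lem:receiver}
An honest mechanism that implements $o$ satisfies Definition~\ref{def:resilient}(a) if and only if $E_r(o)\ge U_a$ for both $a\in A$.
\end{lemma}

\begin{proof}
The receiver has four pure strategies: obey, always play $0$, always play $1$, and always disobey. They yield $E_r(o)$, $U_0$, $U_1$ and $U_0+U_1-E_r(o)$. If the first number is at least the second and the third, it is also at least the fourth.
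\end{proof}

\section{Main Results}

Both theorems hold for either notion of resilience. Running times count a comparison of two input values as one step.

\begin{theorem}\label{thm:char}
For every game $\Gamma$ and every $k$ there is a system $E$ of at most $m^2$ inequalities $x_\omega\le x_{\omega'}$, in variables indexed by $\Omega$, with the following property. An outcome $o$ is implemented by some $k$-resilient (resp., strong $k$-resilient) truthful mechanism if and only if
\begin{itemize}
\item[(a)] setting $x_\omega=o^*(\omega)$ for all $\omega$ solves $E$, and
\item[(b)] $E_r(o)\ge U_a$ for both $a\in A$.
\end{itemize}
The system can be computed in time $O(m^2n)$.
\end{theorem}

Conditions (a) and (b) and all expected utilities are affine in $o^*$. Linear programming therefore gives the following consequence, as in~\cite{AGT}.

\begin{corollary}
An implementable outcome that is best for the receiver, or for a given sender, can be found in polynomial time.
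\end{corollary}

The mechanism can also be run efficiently.

\begin{theorem}\label{thm:construct}
Every outcome $o$ as in Theorem~\ref{thm:char} is implemented by a $k$-resilient (resp., strong $k$-resilient) truthful mechanism $f$ for which $f(\vec y)$ can be computed from $\Gamma$, $k$, $o$ and $\vec y$ in time $O(mn)$.
\end{theorem}

We prove the two theorems in Sections~\ref{sec:char} and~\ref{sec:construct}.

\section{Proof of Theorem~\ref{thm:char}}\label{sec:char}

A small example shows where the inequalities come from. Let $n=3$ and $k=2$. Suppose that senders $1$ and $2$ strictly prefer action $1$ at $\omega$, and that sender $3$ strictly prefers action $0$ at $\omega'$. The profile $(\omega',\omega',\omega)$ could be a lie by $\{1,2\}$ at $\omega$ or a lie by $\{3\}$ at $\omega'$. Deterring both requires
\[
o^*(\omega)\le f(\omega',\omega',\omega)\le o^*(\omega').
\]
The two coalitions can produce the same profile because together they contain every sender. We show that there is no other obstruction.

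\subsection{Theorem~\ref{thm:char}, general case}

Let $P_a(\omega)$ be the set of senders who strictly prefer action $a$ at $\omega$. An \emph{$a$-lobby at $\omega$} is a set $K$ of at most $k$ senders such that
\begin{itemize}
\item for $k$-resilience: $K\subseteq P_a(\omega)$;
\item for strong $k$-resilience: $K$ meets $P_a(\omega)$ or is empty.
\end{itemize}
From here on, this subsection treats the two notions together. A profile is \emph{$a$-reachable from $\omega$} if it equals $\omega$ outside some $a$-lobby at $\omega$.

\begin{lemma}\label{lem:senders}
An honest mechanism $f$ implements $o$ and admits no profitable deviation if and only if, for every state $\omega$,
\begin{align}
f(\vec y)&\ge o^*(\omega)\quad\text{whenever $\vec y$ is $1$-reachable from $\omega$,}\label{eq:low}\\
f(\vec y)&\le o^*(\omega)\quad\text{whenever $\vec y$ is $0$-reachable from $\omega$.}\label{eq:high}
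\end{align}
\end{lemma}

\begin{proof}
The empty set is a lobby for both actions, so either side of the equivalence implies $f(\vec\omega)=o^*(\omega)$. A deviation at $\omega$ that changes the probability of action $0$ by $\delta$ changes the utility of sender $i$ by $\delta\,(u(i,\omega,0)-u(i,\omega,1))$. It is thus profitable exactly when $\delta<0$ and the coalition is a $1$-lobby, or $\delta>0$ and the coalition is a $0$-lobby. Conditions \eqref{eq:low} and \eqref{eq:high} exclude precisely the deterministic deviations of these two kinds. They exclude the random ones too, by averaging.
\end{proof}

Define the system $E$ as follows.
\begin{quote}
\emph{The inequality $x_\omega\le x_{\omega'}$ belongs to $E$ if and only if $S=K\cup K'$ for some $1$-lobby $K$ at $\omega$ and some $0$-lobby $K'$ at $\omega'$.}
\end{quote}

\begin{proposition}\label{prop:cover}
Some $f$ with values in $[0,1]$ satisfies \eqref{eq:low} and \eqref{eq:high} if and only if $o^*$ solves $E$.
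\end{proposition}

\begin{proof}
$(\Longrightarrow)$ Let $S=K\cup K'$ as in the definition of $E$. Let $\vec y$ equal $\omega'$ on $K$ and $\omega$ elsewhere. Then $\vec y$ equals $\omega$ outside $K$ and equals $\omega'$ outside $K'$. Hence $o^*(\omega)\le f(\vec y)\le o^*(\omega')$.

$(\Longleftarrow)$ With the convention $\max\emptyset=0$, put
\begin{equation}\label{eq:mediator}
f(\vec y):=\max\{\,o^*(\omega):\ \vec y\text{ is $1$-reachable from }\omega\,\}.
\end{equation}
Then \eqref{eq:low} holds by definition. For \eqref{eq:high}, let $\vec y$ equal $\omega'$ outside a $0$-lobby $K'$ at $\omega'$. Consider any state $\omega$ in the maximum, so that $\vec y$ equals $\omega$ outside a $1$-lobby $K$ at $\omega$. If some sender lies outside $K\cup K'$, her message is both $\omega$ and $\omega'$, so $\omega=\omega'$. Otherwise $E$ contains $x_\omega\le x_{\omega'}$. In both cases $o^*(\omega)\le o^*(\omega')$, and therefore $f(\vec y)\le o^*(\omega')$.
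\end{proof}

Together with Lemmas~\ref{lem:receiver} and~\ref{lem:senders}, this proves the equivalence in Theorem~\ref{thm:char}.

\subsection{Theorem~\ref{thm:char}, computing the system}

Whether two lobbies can cover $S$ is a matter of counting.

\begin{lemma}\label{lem:count}
Let $P=P_1(\omega)$ and $Q=P_0(\omega')$. The inequality $x_\omega\le x_{\omega'}$ belongs to $E$ exactly under the following condition.
\begin{itemize}
\item[(i)] For $k$-resilience: $P\cup Q=S$ and $\min\{k,|P|,|Q|\}\ge n-k$.
\item[(ii)] For strong $k$-resilience with $k<n$: $P$ and $Q$ are nonempty and $n\le 2k-2+\min\{2,|P\cup Q|\}$.
\item[(iii)] For strong $k$-resilience with $k=n$: $P\cup Q\ne\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Subsets of lobbies are lobbies, so we may take $K'=S\setminus K$. We then need a set $K$ with $S\setminus Q\subseteq K\subseteq P$ and $n-k\le|K|\le k$. The inclusions can be met exactly when $P\cup Q=S$, and then $|K|$ can be any integer from $n-|Q|$ to $|P|$. This range meets $[n-k,k]$ exactly when $k$, $|P|$ and $|Q|$ are all at least $n-k$.

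(ii) Neither lobby can be empty. So $K$ consists of some $i\in P$ and at most $k-1$ arbitrary senders, and $K'$ consists of some $j\in Q$ and at most $k-1$ arbitrary senders. Given $i$ and $j$, a cover exists exactly when $n\le 2k-2+|\{i,j\}|$. The largest possible value of $|\{i,j\}|$ is $\min\{2,|P\cup Q|\}$.

(iii) If $P$ or $Q$ is nonempty, $S$ itself can serve as one lobby and $\emptyset$ as the other. Otherwise both lobbies must be empty.
\end{proof}

Each of the $m^2$ pairs of states is thus tested in time $O(n)$, which completes the proof of Theorem~\ref{thm:char}.

\section{Proof of Theorem~\ref{thm:construct}}\label{sec:construct}

Use the mechanism \eqref{eq:mediator}, whose correctness was shown above. For a state $\omega$, let $D=\{i:y_i\ne\omega\}$. The state enters the maximum exactly when $D$ is contained in a $1$-lobby at $\omega$. For $k$-resilience, this means that $D$ is a $1$-lobby. For strong $k$-resilience, it means that $D$ is a $1$-lobby, or that $|D|<k$ and $P_1(\omega)\ne\emptyset$. Either test takes time $O(n)$, and there are $m$ states.

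\section{Remarks on the Notions of Resilience}\label{sec:remarks}

The proofs above do not depend on this section.

\paragraph{When gains are measured.}
The general definition of resilience in~\cite{AGT} speaks of expected utility, while the proof there works state by state. Conditioning on what the coalition knows is standard~\cite{ADH}, but one might instead average gains over the prior.

For strong resilience the theorem is unaffected. A sender who gains on average gains at some state of positive probability. Conversely, a gain at such a state gives a gain on average if the coalition is honest elsewhere. States of probability zero are handled by setting $P_0(\omega)=P_1(\omega)=\emptyset$ at those states, and the proof is then unchanged.

For $k$-resilience, averaging would make the theorem false, so the state-by-state reading is the appropriate one. Take $n=k=2$, three equally likely states, and an indifferent receiver. Let action $1$ always pay the senders $0$. Let action $0$ pay sender $1$ the amounts $(2,-1,1)$ and sender $2$ the amounts $(-1,2,1)$ in the three states. The outcome $o^*=(1,0,1)$ is implemented by listening only to sender $1$: she always gets her best action, and sender $2$ has no influence. By symmetry, $(0,1,1)$ is implementable. Their midpoint $(\frac12,\frac12,1)$ is not, because by always reporting the third state the two senders raise each of their average utilities from $\frac12$ to $\frac23$. The implementable set is then not convex, whereas conditions (a) and (b) of Theorem~\ref{thm:char} always define a convex set.

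\paragraph{A beneficiary need not lie.}
Under strong resilience, the member who gains may report honestly while the others lie for her. Our lobbies allow this. The relation in~\cite[Section 4.2]{AGT} requires a beneficiary among the senders whose messages change, and so it can miss an inequality. For example, take $n=3$, $k=2$ and $\Omega=\{\omega,\omega'\}$, with $P_1(\omega)=P_0(\omega')=\{1\}$ and $P_0(\omega)=P_1(\omega')=\{2,3\}$. The lobbies $\{1,2\}$ and $\{1,3\}$ force $o^*(\omega)\le o^*(\omega')$. That relation does not detect this, since sender $1$ cannot misreport both states with one message from $\Omega$. The statement of the theorem is not affected, and Lemma~\ref{lem:count}(ii) gives the correct test.

\section{Conclusion}

The senders constrain an outcome only through pairs of opposed lobbies that cover $S$, and the mediator \eqref{eq:mediator} implements every outcome that respects these constraints and the receiver's. Proposition~\ref{prop:cover} uses nothing about the size or shape of lobbies, so it applies equally when the possible coalitions form any other family. The bound $k$ matters only for the counting and the running times. We have not considered the extension in~\cite[Section 6]{AGT}, in which senders hold different private signals.

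\end{document}
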